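\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability constants of optimal order]{Stability constants of optimal order for the lowest eigenvalue of a Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlen, Frank and Lieb proved a stability estimate for the sharp bound on the lowest eigenvalue of $-\Delta+V$ by the $L^{\gamma+d/2}$ norm of $V$. Their constant comes from compactness. We determine it up to a computable absolute factor, for all dimensions and exponents in their theorem: for $d\ge2$ it is of order $(1+\gamma)^{-2}+(\gamma+d)^{-1}$. This follows from a dimension-free estimate in the Hellinger distance, which is the strongest distance possible. We also obtain an explicit spectral gap for the linearization at the ground state of the nonlinear Schr\"odinger equation, and a computable stability constant for the associated Gagliardo--Nirenberg--Sobolev inequality.
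\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda(V)$ be the bottom of the spectrum of $-\Delta+V$ in $L^2(\R^d)$. Keller \cite{Ke} and Lieb and Thirring \cite{LT} studied the best constant in
\begin{equation}\label{keller}
|\lambda(V)|\le \mathcal C_{\gamma,d}\Big(\int_{\R^d}V_-^{p}\,dx\Big)^{1/\gamma},\qquad p=\gamma+\frac d2 .
\end{equation}
Throughout, $\gamma>1/2$ if $d=1$ and $\gamma>0$ if $d\ge2$. Carlen, Frank and Lieb \cite{CFL} showed that the set $\mathcal M$ of optimal potentials is a single orbit under translations and dilations, and that the deficit in \eqref{keller} dominates a squared distance to $\mathcal M$. The distance is that of $V_-$ in $L^p$ when $p\le2$, and that of $V_-^{p-1}$ in the dual space $L^{p'}$ when $p\ge2$. Leng \cite{Le} recently gave a version with the $L^1$ distance between the normalized densities $V_-^p/\int V_-^p$.

Neither result says how large the stability constant is. Both rest on a remainder term in a Gagliardo--Nirenberg--Sobolev (GNS) inequality, obtained by the compactness method of Bianchi and Egnell \cite{BE}. Finding a computable constant in that remainder is posed as an open problem in \cite[Remark 5.2]{CFL}.

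We solve this problem and find the order of magnitude of the best stability constant for \eqref{keller}, uniformly in $\gamma$ and $d$. We also strengthen the distance to the $L^2$ distance of $V_-^{p/2}$, for which a matching upper bound on the deficit holds. As a by-product, the power $2p-2$ of the $L^p$ distance obtained in \cite{CFL} for $p>2$ is lowered to the optimal power $p$.

The closest result of this kind is that of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, who found stability constants of optimal order in $d$ for the Sobolev and logarithmic Sobolev inequalities. Frank \cite{Fr} deduced from it a dimension-free estimate for the lowest eigenvalue when $\int e^{-tV}$ is prescribed. See also \cite{ZZ} for the $p$-Sobolev inequality, and \cite{BDNS} for constructive estimates, under a tail condition, for another family of GNS inequalities. In all these problems the optimizers are explicit. In ours there is no formula for the optimizer or for the spectrum of the linearization when $d\ge2$. Moreover, the spectral gap closes as $\gamma/d\to0$.

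\section{Main result and method of proof}

\subsection{Statement of the main result}

The letters $c,C$ denote positive absolute constants, which may change from line to line. They never depend on $\gamma$ or $d$. They are computable: each arises from elementary inequalities for real numbers or from bounds on the fixed product $I_0K_0$ of Bessel functions. We do not evaluate them, and we do not determine any stability constant exactly. Put
$$
\rho_V=\frac{V_-^p}{\int V_-^p},\qquad H(\rho,\sigma)=\|\sqrt\rho-\sqrt\sigma\|_2,\qquad \Phi(x)=\min\{x^2,|x|\}.
$$

\begin{theorem}[Dimension-free stability]\label{main}
For every $V\in L^p(\R^d)$ with $\lambda(V)<0$,
$$
\frac{|\lambda(V)|^\gamma}{\int V_-^p}\le \mathcal C_{\gamma,d}^\gamma\left(1-\frac c{p'}\inf_{W\in\mathcal M}\Big\{H(\rho_V,\rho_W)^2+\gamma\,\Phi\Big(\log\frac{\lambda(V)}{\lambda(W)}\Big)\Big\}\right).
$$
If $c$ is replaced by a sufficiently large absolute constant, the inequality fails for every pair $(\gamma,d)$, even without the term containing $\Phi$.
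\end{theorem}

Note that $1/p'\ge1/3$ if $d\ge3$ or $\gamma\ge1$. To return to the normalization of \cite{CFL}, define for $1\le s\le2$
$$
\dist_s(V)=\inf_{W\in\mathcal M}\frac{\|V_-^{p/s}-W_-^{p/s}\|_s}{\|V_-^{p/s}\|_s},
$$
and let $c_{\gamma,d}(s)$ be the largest number such that, for all $V\in L^p$ with $V_-\ne0$,
\begin{equation}\label{cfl}
\frac{|\lambda(V)|}{(\int V_-^p)^{1/\gamma}}\le\mathcal C_{\gamma,d}\big(1-c_{\gamma,d}(s)\dist_s(V)^2\big).
\end{equation}
The main theorem of \cite{CFL} states that $c_{\gamma,d}(s)>0$ for $s=\min\{p,p'\}$.

\begin{theorem}[Order of the best constant]\label{order}
For all $1\le s\le2$ we have $c\,\Gamma_{\gamma,d}\le c_{\gamma,d}(s)\le C\,\Gamma_{\gamma,d}$, where
$$
\Gamma_{\gamma,1}=\frac{\gamma-1/2}{\gamma^2},\qquad
\Gamma_{\gamma,d}=\frac1{(1+\gamma)^2}+\frac1{\gamma+d}\quad(d\ge2).
$$
\end{theorem}

\begin{remark}\label{best}
For fixed $\gamma,d$ and $V\le0$, the relative deficit in \eqref{keller} is also bounded \emph{above} by a multiple of $\dist_2(V)^2$. Thus the remainder with $s=2$ cannot be improved. For $p\ge2$ we have $|x-y|^p\le|x^{p/2}-y^{p/2}|^2$, so \eqref{cfl} with $s=2$ gives the remainder $c\,\Gamma_{\gamma,d}\inf_W\|V_--W_-\|_p^p/\|V_-\|_p^p$. The power $p$ is optimal. Both optimality claims are checked at the end of this section.
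\end{remark}

\subsection{Viewpoint}

We use the parameters
$$
q=2p',\qquad \alpha=q-2=\frac qp,\qquad \beta=\frac\gamma p,\qquad \theta=1-\beta=\frac d{2p},
$$
so that $pp'=q^2/(2\alpha)$. We take the following facts from \cite{GNN,Kw} and \cite[Sections 2 and 4]{CFL}. The equation
\begin{equation}\label{nls}
-\Delta Q+Q=Q^{q-1}
\end{equation}
has a smooth positive radial solution with $Q'(r)<0$ for $r>0$, which decays exponentially along with its derivatives. Every nonzero, nonnegative $H^1$ solution is a translate of $Q$, and $Q$ minimizes $\|u\|_{H^1}/\|u\|_q$. With $U=Q^\alpha$, the optimal potentials are
$$
W_{a,\tau}(x)=-e^{-2\tau}U(e^{-\tau}(x-a)),\qquad \lambda(W_{a,\tau})=-e^{-2\tau},\qquad a\in\R^d,\ \tau\in\R .
$$

\emph{From now on, Lebesgue measure on $\R^d$ is divided by $\int Q^q\,dx$.} The theorems are unaffected, and $\mathcal C_{\gamma,d}$ becomes $1$. We identify densities with measures. Then $\mu=Q^q$ and $\mu_{a,\tau}=e^{-d\tau}\mu(e^{-\tau}(\cdot-a))$ are probability measures, and $|W_{a,\tau}|^p=e^{-2\gamma\tau}\mu_{a,\tau}$. By scaling, the GNS inequality reads
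\begin{equation}\label{gns}
E_\kappa(u):=\int\big(|\nabla u|^2+\kappa u^2\big)\ge\kappa^\beta\|u\|_q^2,\qquad\kappa>0 .
\end{equation}
Equality holds for $\kappa=1$, $u=Q$, whence $\int Q^2=\beta$ and $\int|\nabla Q|^2=\theta$. All functions are real. We write $E=E_1$ and, when $\|u\|_q=1$,
$$
\delta(u)=E(u)-1,\qquad D(u)=pp'\,\delta(u).
$$

As in \cite{CFL}, the deficit in \eqref{keller} splits into a H\"older part and a GNS part. For the first we use the inequality of Aldaz \cite{Al}: for probability densities and $0<s<1$,
\begin{equation}\label{holder}
\min\{s,1-s\}H(\rho,\sigma)^2\le1-\int\rho^s\sigma^{1-s}\le H(\rho,\sigma)^2 .
\end{equation}
The second part is the subject of Sections \ref{sec:Q}--\ref{sec:scale}, where we prove the following.

\begin{theorem}\label{gnsstab}
If $0\le u\in H^1(\R^d)$ and $\|u\|_q=1$, there are $a,\tau$ such that
$$
H(u^q,\mu_{a,\tau})^2+\gamma\Phi(\tau)\le C\,D(u).
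$$
\end{theorem}

The proof combines an explicit spectral gap, an expansion valid in a Hellinger neighborhood of absolute size, and a passage from local to global that loses only an absolute factor. When $\beta$ is small, dilations are almost a symmetry and the gap degenerates. We then estimate $\tau$ by a separate, non-perturbative argument.

Two simple facts from Section \ref{sec:Q} will be needed at once:
\begin{align}
H(\mu_{a,\tau},\mu_{a,0})^2&\le 2d\,\Phi(\tau)\le 4\beta^{-1}\gamma\Phi(\tau),\label{speed}\\
\|\mu-\mu_{a,\tau}\|_1&\ge c\min\{1,\sqrt d\,|\tau|\}\qquad\text{if }d\ge3,\ \beta\le1/8.\label{sep}
\end{align}
We use without comment that $\Phi(x+y)\le4\Phi(x)+4\Phi(y)$, that $\Phi(sx)\le\max\{s,s^2\}\Phi(x)$ for $s>0$, and that two probability measures differ by at most $H$ on any set.

\subsection{Proof of Theorems \ref{main} and \ref{order}}

Let $\cR=\log(|\lambda(V)|^{-\gamma}\int V_-^p)$. The relative deficits in the two theorems are $1-e^{-\cR}$ and $1-e^{-\cR/\gamma}$. We first note that
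\begin{equation}\label{compare}
\dist_s\le1,\qquad c\dist_1\le\dist_s\le C\dist_2 .
\end{equation}
The first bound follows by letting $W\to0$, and it allows us to assume $\int W_-^p\le4\int V_-^p$. The others then follow from H\"older's inequality and $|x^{1/s}-y^{1/s}|\le2|x^{1/t}-y^{1/t}|(x+y)^{1/s-1/t}$ for $1\le s\le t\le2$.

\medskip\noindent\emph{Lower bounds.} By scaling let $\lambda(V)=-1$. (If $\lambda(V)=0$, then \eqref{cfl} holds with constant $1$.) Let $u\ge0$ be the ground state, with $\|u\|_q=1$. By \eqref{holder},
$$
1+\delta(u)\le\int V_-u^2\le e^{\cR/p}\Big(1-\frac{H(\rho_V,u^q)^2}{pp'}\Big).
$$
For $\cR\le1$ this gives $D(u)+H(\rho_V,u^q)^2\le2p'\cR$. Theorem \ref{gnsstab} then provides $a,\tau$ with
\begin{equation}\label{key}
H(\rho_V,\mu_{a,\tau})^2+\gamma\Phi(\tau)\le Cp'\min\{\cR,1\}.
\end{equation}
For $\cR>1$ the same holds with $\tau=0$. This proves the inequality in Theorem \ref{main}.

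We can now compare $V$ with either $W_{a,\tau}$ or $W_{a,0}$. The logarithm of $\int V_-^p/\int W_-^p$ equals $\cR+2\gamma\tau$ in the first case and $\cR$ in the second. Use $(\gamma\tau)^2\le\gamma^2\Phi(\tau)+(\gamma\Phi(\tau))^2$ in the first case and \eqref{speed} in the second. Since $\dist_2\le1$, we obtain from \eqref{key}
$$
\dist_2(V)^2\le C\min\{1+\gamma,\ \beta^{-1}\}\,p'\cR .
$$
As $1-e^{-\cR/\gamma}\ge\frac12\min\{1,\cR/\gamma\}$, it follows that
\begin{equation}\label{Gamma}
c_{\gamma,d}(s)\ge c\min\Big\{1,\ \frac1{p'\gamma}\Big(\frac1{1+\gamma}+\beta\Big)\Big\}.
\end{equation}
The minimum is comparable to $\Gamma_{\gamma,d}$. Indeed, $\beta>1/2$ if $d=1$, while for $d\ge2$ we have $p'\gamma\le2$ if $\gamma\le1$ and $p'\le2$ if $\gamma\ge1$.

\medskip\noindent\emph{Upper bounds.} Let $\chi_N=\operatorname{sgn}\sin Nx_1$ and
$$
V=-tU(1+\tfrac12\chi_N)^{1/p},\qquad t^{-1}=\tfrac12\big((\tfrac32)^{1/p}+(\tfrac12)^{1/p}\big).
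$$
The trial function $Q$ gives $\lambda(V)\le-1$, so $\cR\le p\log t\le C/p'$. Let $\sigma$ be a positive multiple of some $\mu_{a,\tau}$. If $\|\sigma-\mu\|_1>3/4$, then $\|\rho_V-\sigma\|_1\ge1/4$. The remaining $\sigma$ form a compact subset of $L^1$, on which $\int(\rho_V-\sigma)\chi_N\to1/2$ uniformly as $N\to\infty$. Thus for large $N$ we have $\dist_1(V)\ge1/4$ and $\inf_WH(\rho_V,\rho_W)\ge1/8$. This proves the last assertion of Theorem \ref{main}. It also gives $c_{\gamma,d}(s)\le C\min\{1,1/(p'\gamma)\}$, which matches \eqref{Gamma} unless $\gamma\ge1$ and $\beta\le1/8$.

In that case $d\ge14$. Take $x=\gamma^{-1}+d^{-1/2}$ and $V=-(1+\beta x)U$. The trial function $Q$ gives $|\lambda(V)|\ge1+x$, so $\cR/\gamma\le x-\log(1+x)\le x^2/2$. Suppose $\||V|^p-|W_{a,\tau}|^p\|_1\le\eps\int|V|^p$ with $\eps\le1/8$. Then $\|\mu-\mu_{a,\tau}\|_1\le2\eps$. Comparing total masses and using $\gamma x\ge1$, we find
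$$
-2\gamma\tau\ge p\log(1+\beta x)-2\eps\ge\gamma x/4 .
$$
So $|\tau|\ge1/(8\sqrt d)$, and \eqref{sep} forces $\eps\ge c$. Hence $\dist_1(V)\ge c$ and $c_{\gamma,d}(s)\le Cx^2\le C\Gamma_{\gamma,d}$. \qed

\begin{proof}[Proof of the claims in Remark \ref{best}]
Let $V\le0$ and $\int|V|^p=1$. The trial function $Q(\cdot-a)$ and \eqref{holder} give $1-|\lambda(V)|\le\beta^{-1}H(|V|^p,\mu_{a,0})^2$. If $H(|V|^p,|W_{a,\tau}|^p)=\eps\le1/2$, then $\gamma|\tau|\le2\eps$, and \eqref{speed} gives $H(|V|^p,\mu_{a,0})\le C(1+\sqrt d/\gamma)\eps$. This proves the upper bound. For $V=-U1_{\{|x|>\varrho\}}$ and $\varrho\to0$, the deficit is therefore $O(\varrho^d)$. On the other hand $\inf_W\|V-W\|_p^p$ is of order $\varrho^d$, because optimal potentials close to $-U$ stay away from zero near the origin.
\end{proof}

\section{The ground state and its linearization}\label{sec:Q}

\subsection{Pointwise bounds}

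Let $r=|x|=e^t$, and let a dot denote $d/dt$. Define
$$
h=-\frac{Q'}Q,\quad \Theta=rh,\quad K=\mathrm{const}\cdot r^{d-2}Q^2,\quad A=r^2K,\quad J=UA,\quad P=\dot\Theta-\frac{r^2U}p .
$$
The constant is chosen so that $A\,dt$ and $J\,dt$ are the images of the measures $Q^2$ and $\mu$. We have $\dot U=-\alpha\Theta U$, $\dot K=(d-2-2\Theta)K$ and $\dot J=(d-q\Theta)J$. Equation \eqref{nls} becomes
\begin{equation}\label{ric}
\dot\Theta=\Theta^2-(d-2)\Theta+r^2(U-1),
\end{equation}
and consequently
\begin{equation}\label{flux}
\begin{gathered}
(K\Theta)^{\displaystyle\cdot}=J-A-K\Theta^2,\qquad (K\dot\Theta)^{\displaystyle\cdot}=(2-\alpha\Theta)J-2A,\\
(KP)^{\displaystyle\cdot}=2\beta J-2A .
\end{gathered}
\end{equation}
The last relation is Pohozaev's identity. The functions $K\Theta$, $K\dot\Theta$, $KP$ and $J$ vanish at $t=\pm\infty$. Finally, set
$$
g=\frac\gamma{\gamma+d}=\frac\beta{1+\theta},\qquad b=\frac{2\gamma}{2p-1},\qquad G=K(P-b\Theta).
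$$
Since $2\beta-b=2b/q$, equations \eqref{ric} and \eqref{flux} give
\begin{equation}\label{G}
G=\frac2qK\Big(\dot\Theta-(2-b)\Theta+\frac\alpha2\Theta^2\Big)-\frac Ap,\qquad
\dot G=A\Big(bh^2+\frac{2b}qU-2+b\Big).
\end{equation}
The monotonicity of $\Theta$ is a classical ingredient of uniqueness proofs \cite{Kw}. The next lemma makes it quantitative.

\begin{lemma}\label{ode}
Let $d\ge2$. Then
\begin{enumerate}
\item[(i)] $\dot\Theta\le2\Theta$, that is, $h/r$ is nonincreasing;
\item[(ii)] $P\ge g\,r^2U/p$, and in particular $\dot\Theta>0$;
\item[(iii)] $G\ge0$;
\item[(iv)] $\alpha r^2U\le4p$ and $\int r^2Q^2\le(\gamma d/2+4p)\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $z=2\Theta-\dot\Theta$ we have $(Kz)^{\displaystyle\cdot}=A\Theta y$, where $y=\alpha U-2\Theta/r^2$ satisfies $\dot y=-\alpha^2\Theta U+2z/r^2$. At a negative minimum of $Kz$ we would have $y=0$ and $\dot y<0$, so the second derivative of $Kz$ would be negative. Hence $z\ge0$.

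(ii) We have $(KP-gJ/p)^{\displaystyle\cdot}=Jy$, where now $y=2g-2/U+g\alpha\Theta$. By (i), $\dot y\le2\alpha\Theta(g-1/U)$, which is negative where $y=0$. So $KP-gJ/p$ has no local minimum and is nonnegative.

(iii) Let $y=h^2+\frac2qU-1$. By \eqref{nls}, $(Q^2y)'=(d-1)(h/r)(Q^2)'$. Integrating from $r$ to $\infty$ and using (i) gives $y\le(d-1)h/r$. Therefore $Q^2y'=((d-1)h/r-y)(Q^2)'\le0$. By \eqref{G}, $G$ first increases and then decreases. Since it vanishes at both ends, it is nonnegative.

(iv) At the maximum of $r^2U$ we have $\alpha\Theta=2$, and $r^2U\le p\dot\Theta\le2p\Theta$. This gives the first bound. For the second, \eqref{ric} and (i) yield
\begin{equation}\label{r2U}
r^2U\le\Theta(d-\Theta)+r^2\le d^2/4+r^2 .
\end{equation}
Let $T,M,N$ be the integrals of $r^2|\nabla Q|^2$, $r^2Q^2$, $r^2Q^q$. Test \eqref{nls} with $r^2Q$, and integrate the identity for $(Q^2y)'$ in (iii) against $r^{d+2}dr$. This gives
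$$
T+M-d\beta=N,\qquad (d+2)\big(T+\tfrac2qN-M\big)=2(d-1)T .
$$
Thus $6M=(6-\frac{d+2}p)N+d(4-d)\beta$. Here $0<6-\frac{d+2}p\le4+2\beta$, and $N\le M+d^2\beta/4$ by \eqref{r2U}. Hence $\frac{d+2}pM\le(\beta d^2/2+4d)\beta$, which implies the claim.
\end{proof}

For $d=1$ we have $U=\frac q2\cosh^{-2}(\alpha r/2)$ and $\Theta=r\tanh(\alpha r/2)$, so (i) holds as well. Integration by parts gives, in every dimension,
\begin{equation}\label{fisher}
\int q\Theta\,d\mu=d,\qquad \int(q\Theta-d)^2d\mu=\int q\dot\Theta\,d\mu\le2d .
\end{equation}
So the curve $\tau\mapsto\sqrt{\mu_{a,\tau}}$ has speed at most $\sqrt{d/2}$ in $L^2$. Together with $H^2\le2$, this proves \eqref{speed}.

\begin{lemma}\label{conc}
Let $d\ge3$ and $\beta\le1/8$. Define $t_0$ by $q\Theta(t_0)=d$, and let $m(t)=\int_{-\infty}^tJ$. Then
\begin{gather*}
|q\Theta(t)-d|\ge cd\min\{|t-t_0|,1\},\qquad J(t_0)\ge c\sqrt d,\\
\min\{m(t),1-m(t)\}\le J(t)/J(t_0)\le e^{-cd\Phi(t-t_0)} .
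\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{G} and $G\ge0$, the increasing function $y=q\Theta/d$ satisfies $\dot y\ge y(2-b-\theta y)$. Since $b\le3\beta/2\le3/16$, we have $\dot y\ge c$ while $|y-1|\le1/2$. This gives the first bound and the upper bound on $J$. Then $\int J=1$ gives $J(t_0)\ge c\sqrt d$. The remaining bound holds because $J$ is a concave function of $m$, with derivative $d-q\Theta$.
\end{proof}

Evaluating $m(t)-m(t-\tau)$ at the median proves \eqref{sep} for $a=0$. The general case follows because symmetric decreasing rearrangement is a contraction in $L^1$.

\subsection{An explicit spectral gap}

We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\|\cdot\|_{s,\mu}$ for that of $L^s(\mu)$. For $Qw\in H^1$, equation \eqref{nls} gives $E(Qw)=\alpha\cE(w)+\|w\|^2$, where
$$
\cE(w)=\alpha^{-1}\int Q^2|\nabla w|^2 .
$$
So \eqref{gns} with $\kappa=1$ becomes
\begin{equation}\label{sob}
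\|w\|_{q,\mu}^2\le\alpha\cE(w)+\|w\|^2 .
\end{equation}
The form $\cE$ has discrete spectrum in $L^2(\mu)$, since $U$ vanishes at infinity. Differentiating \eqref{nls} shows that the functions $\partial_iQ/Q$ are eigenfunctions with eigenvalue $1$. Let $\Pi_0$ be the orthogonal projection onto their span, and let $\Pi_1$ be the projection onto the span of these functions and $q\Theta-d$.

\begin{theorem}\label{gap}
If $Qw\in H^1$ and $\int w\,d\mu=0$, then $\cE(w)\ge\|w\|^2$ and
\begin{align}
\|w\|^2&\le\frac{\gamma+d}\gamma\big(\cE(w)-\|w\|^2\big)+\|\Pi_0w\|^2,\label{gap0}\\
\|w\|^2&\le12\big(\cE(w)-\|w\|^2+\|\Pi_1w\|^2\big).\label{gap1}
\end{align}
\end{theorem}

\begin{proof}
For $d=1$ put $y=\tanh(\alpha x/2)$. Then $\mu$ is proportional to $(1-y^2)^{p-1}dy$ and $\cE(w)=\frac1{2p}\int(1-y^2)w_y^2\,d\mu$. The eigenfunctions are the Gegenbauer polynomials, with eigenvalues $k(k+2p-1)/(2p)$. These exceed $2$ for $k\ge2$, which proves the claim. For $d\ge2$ we treat each angular momentum $l$ separately. The form in this sector is
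$$
\int\frac{\dot w^2+l(l+d-2)w^2}{\alpha r^2U}\,d\mu ,
$$
and we call the associated operator $\mathcal L_l$.

\emph{The sector $l=0$.} Let $\nu_1=\alpha r^2U\mu$ and $\nu_2=qP\mu$, so that $\nu:=\nu_1+\nu_2=q\dot\Theta\mu$ and $\nu_2\ge g\nu_1$. By density we may take $w$ smooth and constant near $t=\pm\infty$. Put $\varphi=-J^{-1}\int_{-\infty}^twJ$, so that $w=-\dot\varphi+(q\Theta-d)\varphi$. Both $\varphi$ and $\dot\varphi$ are bounded, because $J$ is log-concave. Integration by parts gives the Bochner identity
\begin{equation}\label{bochner}
\|w\|^2=\int\dot w\varphi\,d\mu=\|\dot\varphi\|^2+\int\varphi^2d\nu .
\end{equation}
By the Schwarz inequality, $\|w\|^4\le\cE(w)\int\varphi^2d\nu_1\le\cE(w)\|w\|^2/(1+g)$. Thus $\cE(w)\ge(1+g)\|w\|^2$, which is \eqref{gap0}. Likewise $\cE(w)\ge2\|w\|^2-\int\varphi^2d\nu_1$, that is,
\begin{equation}\label{excess}
\cE(w)-\|w\|^2\ge\|\dot\varphi\|^2+\int\varphi^2d\nu_2 .
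\end{equation}

We claim that the total masses satisfy $|\nu|\le6|\nu_1|$. We have $(d/q)^2=(\int\Theta\,d\mu)^2\le\theta\int r^2U\,d\mu$, since $\int h^2U^{-1}d\mu=\theta$. With \eqref{fisher} this gives
\begin{equation}\label{mass}
|\nu_1|\ge2d/q\ge|\nu|/q ,
\end{equation}
which suffices for $q\le6$. If $q>6$, then $d=2$, $p<3/2$ and $\dot\Theta\le\Theta^2+r^2U$. Hence $|\nu|\le(|\nu|+4)/q+p|\nu_1|\le|\nu|/6+\frac52|\nu_1|$, and the claim follows again.

The Brascamp--Lieb inequality \cite{BL} bounds the variance of $\varphi$ under a probability density $e^{-F}$ with $\ddot F>0$ by the mean of $\dot\varphi^2/\ddot F$. For $\nu_1$ we have $\ddot F=(q+\alpha)\dot\Theta\ge\alpha r^2U$. So $\int(\varphi-\bar\varphi)^2d\nu_1\le\|\dot\varphi\|^2$, where $\bar\varphi$ is the $\nu_1$-mean. Moreover $|\int\varphi\,d\nu|=|\int w(q\Theta-d)\,d\mu|=|\nu|^{1/2}\|\Pi_1w\|$. Therefore
$$
|\nu_1|\bar\varphi^2=\frac{(\int\varphi\,d\nu-\int\varphi\,d\nu_2)^2}{|\nu_1|}\le11\Big(\|\Pi_1w\|^2+\int\varphi^2d\nu_2\Big).
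$$
Inserting these two bounds into \eqref{bochner} and using \eqref{excess} gives \eqref{gap1}.

\emph{The sector $l=1$.} The positive function $h$ is the ground state, with eigenvalue $1$. By the min--max principle, the case $l=0$ and Lemma \ref{ode}(iv), the next eigenvalue is at least $1+g+\frac{d-1}{4p}$. Since $g+\frac{d-1}{4p}\ge\frac\beta2+\frac\theta4\ge\frac14$, both inequalities follow.

\emph{The sectors $l\ge2$.} From $\mathcal L_1h=h$ we compute
$$
\mathcal L_2h^2=2h^2+\frac{2(h^2-\dot h^2)}{\alpha r^2U}\ge2h^2,
$$
because $\dot h/h=\dot\Theta/\Theta-1\in[-1,1]$. The existence of this positive supersolution gives $\mathcal L_l\ge\mathcal L_2\ge2$.
\end{proof}

\section{Remainder in the GNS inequality}\label{sec:gns}

\subsection{From local to global stability}

Before proving Theorem \ref{gnsstab}, we record its $H^1$ form. After a dilation, this is \cite[Theorem 5.1]{CFL} with a constant computable from $\gamma$, $d$ and $\mathcal C_{\gamma,d}$.

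\begin{corollary}
For all $u\in H^1(\R^d)$,
$$
E(u)-\|u\|_q^2\ge c\,\frac{\gamma(p-1)}{p^3}\inf_{s\in\R,\,a\in\R^d}E\big(u-sQ(\cdot-a)\big).
$$
\end{corollary}

\begin{proof}
Let $\|u\|_q=1$ and, changing the sign if necessary, $m=\|u_-\|_q^q\le1/2$. Then $m\le2^{-1/p}E(u_-)$ and $E(u_+)\ge1-m$. Hence $E(u-|u|)=4E(u_-)\le Cp\,\delta(u)$. By \eqref{nls}, \eqref{holder}, Theorem \ref{gnsstab} and \eqref{speed}, there is an $a$ with
$$
E\big(|u|-Q(\cdot-a)\big)\le\delta(u)+2H(|u|^q,\mu_{a,0})^2\le C\beta^{-1}pp'\delta(u).\qedhere
$$
\end{proof}

For $\|u\|_q=1$ let $\eta(u)=\inf_{a,\tau}H(|u|^q,\mu_{a,\tau})$ if $\beta\le\beta_0$, and let $\eta(u)=\inf_aH(|u|^q,\mu_{a,0})$ if $\beta>\beta_0$. The absolute constant $\beta_0\le1/8$ will be chosen below.

\begin{lemma}\label{local}
There are computable absolute constants $\beta_0,\eta_0>0$ such that, if $u\ge0$, $\|u\|_q=1$ and $\eta(u)\le\eta_0$, then $D(u)\ge c\,\eta(u)^2$ and the conclusion of Theorem \ref{gnsstab} holds.
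\end{lemma}

In \cite{DEFFL} a local estimate is made global by a rearrangement flow. We use Kwong's uniqueness theorem instead. Compactness enters the argument, but no constant depends on it.

\begin{proof}[Proof of Theorem \ref{gnsstab}]
It suffices to show that $D\ge\min\{c\eta_0^2,1/2\}$ on the closed set $\mathcal U=\{u\in H^1:\|u\|_q=1,\ \eta(u)\ge\eta_0\}$, with $c$ from Lemma \ref{local}. Then on $\mathcal U$ the theorem holds with $\tau=0$.

Suppose not, and let $\Lambda=\inf_{\mathcal U}E$, so that $\Lambda^p\le e^{1/2}<2$. By Lemma \ref{local}, applied to $|u|$, almost minimizers satisfy $\eta(u)>\eta_0$. They are therefore interior points of $\mathcal U$ relative to $\{\|u\|_q=1\}$. Ekeland's variational principle gives a minimizing sequence with $(-\Delta+1)u_n-\Lambda|u_n|^\alpha u_n\to0$ in $H^{-1}$. After translations, a subsequence converges weakly and almost everywhere to some $u\ne0$ (see \cite[Theorem 8.10]{LL} and the proof of \cite[Lemma 4.2]{CFL}). The limit solves $(-\Delta+1)u=\Lambda|u|^\alpha u$.

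Observe that $m>0$ and $\Lambda m\ge m^{2/q}$ imply $m>1/2$. For $m=\|u\|_q^q$ we have $E(u)=\Lambda m$, so $m>1/2$ by \eqref{gns}. Next, $E(u_n-u)\to\Lambda(1-m)$, and $\|u_n-u\|_q^q\to1-m$ by the Brezis--Lieb lemma. The same observation gives $m=1$, so the convergence is strong and $u\in\mathcal U$. Applied to $E(u_\pm)=\Lambda\|u_\pm\|_q^q$, it shows that $u$ has one sign. Thus $|u|$ is a translate of $Q$, contradicting $\eta(u)\ge\eta_0$.
\end{proof}

\subsection{Proof of Lemma \ref{local}}

We need two more lemmas. The first is proved in the next subsection and the second in Section \ref{sec:scale}. Let $\Phi_2(x)=x^2$ and $\Phi_d=\Phi$ for $d\ge3$. Note that $\beta\le1/8$ implies $d\ge2$.

\begin{lemma}[Linearization]\label{lin}
For every $\eps\in(0,1)$ there is a computable $\eta_1\in(0,1)$, depending only on $\eps$, with the following property. Let $0\le u=Qf\in H^1$, $\|u\|_q=1$, $v=f^{q/2}-1$ and $0<\eta:=\|v\|\le\eta_1$. Suppose that
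$$
E_\kappa(u)\le\kappa^\beta\Big(1+\frac{\eta_1\eta^2}{pp'}\Big),
$$
where either $\kappa=1$, or $\beta\le1/8$ and $\gamma\Phi_d(\log\kappa)\le\eta_1\eta^2$. Then there is a $w$ with
$$
\int w\,d\mu=0,\qquad\|w-v\|\le\eps\eta,\qquad\cE(w)\le\|w\|^2+\eps\eta^2 .
$$
\end{lemma}

\begin{lemma}[Control of the dilation]\label{scale}
There is a computable absolute constant $\beta_1\in(0,1/8]$ with the following property. If $\beta\le\beta_1$, $u\ge0$, $\|u\|_q=1$, $D(u)<1$ and $\eta:=H(u^q,\mu_{a,\tau})<1/40$, then
$$
\gamma\Phi_d(\tau)\le C\big(D(u)+\beta\eta^2\big).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
We may assume $D(u)<1$. The infimum $\eta=\eta(u)$ is attained at some $(a,\tau)$, with $\tau=0$ if $\beta>\beta_0$, because $\sqrt{\mu_{a,\tau}}\rightharpoonup0$ as $(a,\tau)\to\infty$. Put $Qf=e^{d\tau/q}u(a+e^\tau\cdot)$, $v=f^{q/2}-1$ and $\kappa=e^{2\tau}$. Then $\|v\|=\eta$ and $E_\kappa(Qf)=\kappa^\beta E(u)$. Differentiating in the parameters at the minimum gives $\Pi_0v=0$, and also $\Pi_1v=0$ if $\beta\le\beta_0$.

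Let $\beta\le\beta_0$, and take $\eta_1$ corresponding to $\eps=1/50$. Suppose $D(u)<c\eta^2$. If $c$, $\beta_0$ and $\eta_0$ are small enough, Lemma \ref{scale} gives $\gamma\Phi_d(2\tau)\le\eta_1\eta^2$, and Lemma \ref{lin} applies to $Qf$. Then \eqref{gap1} gives $(1-\eps)^2\le12(\eps+\eps^2)$, which is false. So $D(u)\ge c\eta^2$, and Lemma \ref{scale} now gives $\gamma\Phi(\tau)\le CD(u)$. This fixes $\beta_0$.

If $\beta>\beta_0$, we argue in the same way with $\kappa=1$ and $\eps=\beta_0/10$. Since $g\ge\beta_0/2$, inequality \eqref{gap0} gives the contradiction $(1-\eps)^2\le1/5+\eps^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lin}}

Since $\int v\,d\mu=-\eta^2/2$, we may ignore the condition $\int w\,d\mu=0$ and subtract the mean at the end. Let
$$
\Psi(x)=\tfrac2q(x^q-1)-(x^2-1).
$$
Then $\Psi(1)=\Psi'(1)=0$, $\Psi''(x)=2(1+\alpha)x^\alpha-2$, and
\begin{equation}\label{def}
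\delta(u)=\alpha\cE(f)-\int\Psi(f)\,d\mu .
\end{equation}
In Steps 1 and 2 we only assume $D(u)\le C\eta_1\eta^2$.

\medskip\noindent\emph{Step 1: $\kappa=1$ and $q\ge6$.} Put $w=\frac q2(f-1)$, $\tilde\Psi=\frac{q^2}{4\alpha}\Psi(f)$ and $N^2=\cE(w)+\|w\|^2$. By \eqref{def}, $\cE(w)=\int\tilde\Psi\,d\mu+D(u)/2$. Applying \eqref{sob} to $1+|w|/(qN)$ gives
\begin{equation}\label{orlicz}
\int\Big(1+\frac{|w|}{qN}\Big)^qd\mu\le(1+3/q)^{q/2}\le C,
\end{equation}
and in particular $\|w\|_{4,\mu}\le CN$. Where $f\ge1$ we have $0\le w\le v$, and $\tilde\Psi\le pv^2\le\frac32v^2$ because $f^2-1\ge\log f^2$. Where $f\le1$ we have $\tilde\Psi\le w^2$, and $|w|\le2|v|$ unless $v<-1/2$. Since $\mu(v<-1/2)\le4\eta^2$, we get $N^2\le C\eta^2+C\eta N^2$. Hence $N\le C\eta\le1/4$. Taylor's formula gives
$$
|v-w|^2+|\tilde\Psi-w^2|\le C|w|^3\Big(1+\frac{2|w|}q\Big)^{q-3}\le CN^3\Big(1+\frac{|w|}{qN}\Big)^q .
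$$
The last step uses $x^3(1+\frac x{2q})^{q-3}\le C(1+\frac xq)^q$. This holds because the ratio of the two bases is at least $1+\frac x{3q}$ for $x\le q$ and at least $4/3$ for $x\ge q$. By \eqref{orlicz}, $\|v-w\|^2\le C\eta^3$ and $\cE(w)\le\|w\|^2+C\eta_1\eta^2$, as required.

\medskip\noindent\emph{Step 2: $\kappa=1$ and $q\le6$.} We cut the range of $f$, an idea taken from \cite{DEFFL}. Let $M\in(0,1/2)$, and let $\eta_1\le M^2$ be small in terms of $M$. Put
$$
j=\min\{f-1,M\},\qquad f_2=(f-1-M)_+,\qquad X=\|f_2\|_{q,\mu}^2\le1 .
$$
By \eqref{def}, $\delta(u)=\alpha\cE(j)+E(Qf_2)-\int(\Psi(f)+f_2^2)\,d\mu$, and $E(Qf_2)\ge X$. With a view to Step 3, we use only the weaker consequence
\begin{equation}\label{star}
\alpha\cE(j)+\Big(1-\frac\alpha5\Big)X-\int\big(\Psi(f)+f_2^2\big)d\mu\le C\alpha\eta_1\eta^2 .
\end{equation}
On $[0,1+M]$ we have $\Psi''\le2\alpha(1+CM)$. Where $f_2>0$,
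$$
\Psi(f)+f_2^2\le\Psi(1+M)+C\alpha Mf_2+(1+\alpha)f^\alpha f_2^2,
$$
and $Mf_2\le M^3+f_2^2/M$. Thus, everywhere,
$$
\Psi(f)+f_2^2\le\alpha(1+CM)j^2+(1+C\alpha/M)f^\alpha f_2^2 .
$$
Since $\int_{\{f_2>0\}}f^qd\mu\le C\eta^2/M^2$, H\"older's inequality bounds the integral of the last term by
$$
e^{C\alpha/M}(C\eta^2/M^2)^{\alpha/6}X\le e^{-\alpha}X .
$$
The smallness of $\eta_1$ needed here does not depend on $\alpha$. As $1-\alpha/5-e^{-\alpha}\ge\alpha/40$ on $[0,4]$, \eqref{star} gives
$$
\cE(j)+X/40\le(1+CM)\|j\|^2+C\eta_1\eta^2 .
$$
Put $w=\frac q2j$. We have $|j|\le|v|$ and $|v-w|\le Cv^2/M$, so $\|j\|\le\eta$ and $|\int j\,d\mu|\le C\eta^2/M$. By Theorem \ref{gap}, $\cE(j)\ge\|j\|^2-C\eta^4/M^2$. We conclude that
$$
X\le CM\eta^2,\qquad \cE(w)\le\|w\|^2+CM\eta^2 .
$$
Finally, with $f_3=(1-M-f)_+$, we have $|v-w|\le C(M|j|+f_2+f_2^{q/2}+f_3)$. Since $\mu(f_3>0)\le\eta^2/M^2$, H\"older's inequality and \eqref{sob} give
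$$
\tfrac13\log(M/\eta)\|f_3\|^2\le\alpha^{-1}\big((M/\eta)^{2\alpha/q}-1\big)\|f_3\|^2\le\cE(f_3)\le\cE(j)\le C\eta^2 .
$$
So $\|v-w\|^2\le CM\eta^2$ for $\eta_1$ small. It remains to choose $M=c\eps^2$.

\medskip\noindent\emph{Step 3: $\kappa=e^\ell\ne1$ and $d\ge3$.} Here $q<6$ and $\beta\Phi(\ell)\le\eta_1\eta^2/p$, so $\beta|\ell|\le1$. If $\kappa\ge3/4$, we use $E=2E_\kappa-E_{2\kappa-1}$, \eqref{gns} and
$$
2\kappa^\beta-(2\kappa-1)^\beta\le1+C\beta\Phi(\ell).
$$
They give $D(u)\le C\eta_1\eta^2$, and Step 2 applies.

If $\kappa<3/4$, then $\beta+\beta|\ell|\le C\alpha\eta_1\eta^2$. In particular $\gamma\le1$ and $\kappa^\beta\ge1-\alpha/10$. Since $f^2\le f_2^2+4+4f_2$,
$$
E_\kappa(u)-1\ge\alpha\cE(j)+E_\kappa(Qf_2)-\int\big(\Psi(f)+f_2^2\big)d\mu-4\beta-4\int Q^2f_2 .
$$
By Lemma \ref{ode}(iv), $(d-2)^{-2}\int r^2Q^2\le C\alpha\beta$. Hardy's inequality therefore gives
$$
4\int Q^2f_2\le\frac{8\|rQ\|_2}{d-2}\,\|\nabla(Qf_2)\|_2\le C\beta+\frac\alpha{10}E_\kappa(Qf_2).
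$$
Together with $E_\kappa(Qf_2)\ge\kappa^\beta X$ this proves \eqref{star}, and the rest of Step 2 applies.

\medskip\noindent\emph{Step 4: $\kappa=e^\ell\ne1$ and $d=2$.} Now $\beta=2/q$ and $q\ge16$. We pass to the dual inequality, in the spirit of \cite{Ca}. Let
$$
y(s)=\int u^{q-1}(-\Delta+e^s)^{-1}u^{q-1}=\sup_{z\in H^1}\frac{(\int u^{q-1}z)^2}{E_{e^s}(z)} .
$$
The resolvent kernel is a multiple of $K_0(e^{s/2}|x-x'|)$, which is convex in $s$ by Bessel's equation. So $y$ is convex. Also $y(2\ell)\le e^{-2\beta\ell}$ by \eqref{gns}, and $y(\ell)\ge1/E_\kappa(u)$. Hence
$$
y(0)\ge2y(\ell)-y(2\ell)\ge1-(1-e^{-\beta\ell})^2-C\eta_1\eta^2/q\ge1-C\eta_1\eta^2/q .
$$
Let $\tilde u\ge0$ attain the supremum for $s=0$, with $\|\tilde u\|_q=1$. By \eqref{holder}, $y(0)\le(1-H(u^q,\tilde u^q)^2/q)^2/E(\tilde u)$. Thus $D(\tilde u)+H(u^q,\tilde u^q)^2\le C\eta_1\eta^2$. Step 1, applied to $\tilde u$, provides the required $w$. \qed

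\section{Control of the dilation parameter}\label{sec:scale}

It remains to prove Lemma \ref{scale}. Symmetric decreasing rearrangement increases neither $E$ nor $L^2$ distances. We may therefore assume that $u$ is radial and $a=0$. We write $\delta=\delta(u)$ and $D=D(u)$.

\subsection{Dimensions $d\ge3$}

We adapt the transport proof of the Sobolev inequality by Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Lemma \ref{ode}(iii) takes the place of a formula for the optimizer. Here $\beta\le1/8$, so $q<6$ and $d/2<p<d$.

By density, assume that $u$ is radial, smooth, positive, and equal to $Q$ near $0$ and $\infty$. Define $\varphi(t)$ by
$$
\int_{|x|<e^{t+\varphi(t)}}u^q=m(t)=\int_{-\infty}^tJ,
$$
and let $L=\log(1+\dot\varphi)$. Then $\varphi$ has compact support, and $u(e^{t+\varphi})=Q(e^t)e^{-(d\varphi+L)/q}$.

\medskip\noindent\emph{Step 1: a remainder term.} Let $X$ be the radial function whose value at radius $e^{t+\varphi}$ is $(hU^{-1/2})(e^t)$. Then $\int X^2u^q=\theta$. Use $u'^2\ge-2Xu^{q/2}u'-X^2u^q$, integrate by parts, and change variables to $t$. The result is
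\begin{equation}\label{transport}
E(u)\ge\int\big(A_1e^{x_1}+A_2e^{x_2}+Ae^{x_3}\big)dt-\theta,
\end{equation}
where the third term is $\int u^2$ and
\begin{gather*}
A_1=\frac{4K}{q+2}\Big(\dot\Theta-\Theta+\frac\alpha2\Theta^2\Big),\qquad A_2=\frac{4(d-1)}{q+2}K\Theta,\\
x_1=-\beta\varphi-\Big(1-\frac1{2p}\Big)L,\qquad x_2=x_1+L,\qquad x_3=\frac{d\varphi+L}p .
\end{gather*}
Equality holds in \eqref{transport} for $u=Q$, so $\int(A_1+A_2+A)=1+\theta$. Since $\frac4{q+2}=\frac2q\frac{2p}{2p-1}$ and $1-b=\frac{d-1}{2p-1}$, equations \eqref{ric} and \eqref{G} give
$$
(2p-1)A_1-A_2-2A=2pG,\qquad \beta(A_1+A_2)-2\theta A=\dot G .
$$
Let $\psi(x)=e^x-1-x\ge c\Phi(x)$. The two identities show that
$$
\int(A_1x_1+A_2x_2+Ax_3)=-\int(\dot G\varphi+GL)=\int G\psi(L).
$$
Consequently
$$
\delta\ge\int\big(A_1\psi(x_1)+A_2\psi(x_2)+A\psi(x_3)+G\psi(L)\big)dt .
$$
Because $G\ge0$, we have $A_1\ge(A_2+2A)/(2p-1)$. In particular $A_1,A_2\ge cK\Theta$. Since $L=x_2-x_1$ and $2(1-b)\varphi=x_3+\frac2{2p-1}x_1$, we obtain
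\begin{equation}\label{rem}
\int\big(A\,\Phi(\varphi)+K\Theta\,\Phi(L)+G\psi(L)\big)dt\le C\delta .
\end{equation}

\medskip\noindent\emph{Step 2: a bound in the bulk of $\mu$.} Define $t_\pm$ by $m(t_-)=1/20$ and $m(t_+)=19/20$. We claim that
\begin{equation}\label{bulk}
\Phi(\varphi(t))\le C\delta/\beta\qquad\text{for some }t\in[t_-,t_+].
\end{equation}
Let $n(t)=\beta^{-1}\int_{-\infty}^tA$. By \eqref{flux}, $KP=2\beta(m-n)$ and $K\Theta\le m\le1$. In particular $n(t_-)\le1/20$. So the interval $\{t\ge t_-:n(t)\le1/10\}$ has $A$-measure at least $\beta/20$. By \eqref{rem}, it contains a point $t_1$ with $\Phi(\varphi(t_1))\le C\delta/\beta$. If $t_1\le t_+$, the claim is proved.

Otherwise $KP\ge\frac{17}{10}\beta$ on $[t_+,t_1]$. Since $b\le\frac32\beta$ and $P\le2\Theta$, we have $G\ge\beta/5$ and $K\Theta\ge\beta/2$ there. We show next that
\begin{equation}\label{resist}
\int_{t_+}^{t_1}\frac{dt}{K\Theta}\le\frac C\beta .
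\end{equation}
Lemma \ref{conc} gives $|t_+-t_0|\le C$, which takes care of the range $t\le t_0$. For $t\ge t_0$ we have $\Theta\ge d/6$ and
$$
\dot K/K=-\tfrac2q(q\Theta-d)-2\beta\le-c\min\{t-t_0,1\}.
$$
So this range contributes at most $C/(dK(t_1))\le C\Theta(t_1)/(d\beta)$. Now $n(t_1)\le1/10$ and Lemma \ref{ode}(iv) give $e^{2t_1}\le Cd^2$. Then \eqref{r2U} gives $\Theta(t_1)\le Cd$, and \eqref{resist} follows.

We have $|\dot\varphi|=|e^L-1|\le C\sqrt{\Phi(L)}+C\psi(L)$. By \eqref{rem}, \eqref{resist} and the Schwarz inequality,
$$
|\varphi(t_1)-\varphi(t_+)|\le C\sqrt{\delta/\beta}+C\delta/\beta .
$$
So \eqref{bulk} holds at $t_+$.

\medskip\noindent\emph{Step 3: conclusion.} Let $t$ be the point in \eqref{bulk}. Comparing $u^q$ and $\mu_{0,\tau}$ on the ball of radius $e^{t+\varphi(t)}$ gives $|m(t+\varphi(t)-\tau)-m(t)|\le\eta<1/40$. By Lemma \ref{conc}, $|\varphi(t)-\tau|\le C\eta/\sqrt d$. Therefore
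$$
\gamma\Phi(\tau)\le Cp\,\delta+C\gamma\eta^2/d\le C(D+\beta\eta^2).
$$

\subsection{Dimension $d=2$}

Here $q=2/\beta$ is large, $\gamma\le C/q$ and $q\delta/2\le D<1$. We use a change of variables, similar to Moser's \cite{Mo}, that makes $E$ translation invariant.

Let $B(t)=I_0(e^t)K_0(e^t)$. By the addition formula, $B$ is the average of $K_0(e^t|1-e^{i\vartheta}|)$ over $\vartheta$, so it is decreasing and convex. The standard expansions at $0$ and $\infty$ then give
\begin{equation}\label{bessel}
0\le1+\dot B\le Ce^{-B},\qquad0\le\ddot B\le Ce^{-B},\qquad-\dot B\ge c\min\{B,1\}.
\end{equation}
Put $\zeta=\log(I_0/K_0)\in\R$, so that $\dot\zeta=1/B$, and write $u=\sqrt B\,z(\zeta)$. Primes now denote $d/d\zeta$, and we absorb a constant factor into $d\zeta$. The solutions $I_0,K_0$ of $\Delta u=u$ correspond to $z=e^{\pm\zeta/2}$, and so
$$
E(u)=\int\Big(z'^2+\frac{z^2}4\Big)d\zeta,\qquad\int u^q=\int e^\omega z^q\,d\zeta,
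$$
where $\omega=2(t+k\log B)$ and $k=(q+2)/4$. By density this identifies the radial part of $H^1(\R^2)$ with $H^1(\R)$. Let $Y=B+k\dot B$. Then $\omega'=2Y$, $\omega''\ge-2B$ and $|(\log B)'|\le1$. Hence
\begin{equation}\label{taylor}
\omega(\zeta+s)\ge\omega(\zeta)+2sY-s^2e^{|s|}B ,
\end{equation}
with $Y$ and $B$ evaluated at $\zeta$. We write $\rho=u^q$.

\medskip\noindent\emph{Step 1: a moment bound.} Define $t_*$ by $B(t_*)=k$, and let $\zeta_*,\omega_*$ be the corresponding values of $\zeta,\omega$. Put $\xi=t_*-t$ and $F=\omega_*-\omega=2(\xi-k\log(B/k))$. For $\xi\ge-k/2$, \eqref{bessel} gives $k/2\le B\le k+\xi+Cke^{-k/2}$. For $\xi\le-k/2$ and $k$ large it gives $B\le0.6k$ and $\dot F=2(-k\dot B/B-1)\ge1$. Thus $F\ge ck\Phi(\xi/k)-1/k$ everywhere. Considering the same two ranges for $Y$, we arrive at
\begin{equation}\label{FY}
e^{F+1/k}\ge1+c\,\xi^2/k,\qquad|Y|\le C(1+|\xi|),\qquad B\le k+|\xi| .
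\end{equation}
Let $S$ be the best constant in $\int(z'^2+z^2/4)\ge S\|z\|_q^2$. It is attained by a multiple $z_0$ of $\cosh^{-2/\alpha}(\alpha(\zeta-\zeta_*)/4)$ with $\|z_0\|_q=1$. Under the density $z_0^q$, the variable $s=\zeta-\zeta_*$ is symmetric, and $s^2e^{|s|}$ has mean at most $C/q^2$. By \eqref{gns}, Jensen's inequality and \eqref{taylor},
$$
S^{q/2}\ge\int e^\omega z_0^q\,d\zeta\ge e^{\omega_*-C/q}.
$$
Therefore $\int e^Fd\rho=e^{\omega_*}\|z\|_q^q\le e^{\omega_*}(E(u)/S)^{q/2}\le e^{D+C/q}$. Using \eqref{FY}, also for $u=Q$, we get
\begin{equation}\label{moment}
\int\xi^2d\rho\le C(1+qD),\qquad\int\xi^2d\mu\le C .
\end{equation}
Since $\eta<1/40$, Chebyshev's inequality now gives $\tau^2\le C(1+qD)$. This proves the lemma if $qD\ge1$.

\medskip\noindent\emph{Step 2: an approximate Pohozaev identity.} Let $qD\le1$, so that $|\tau|\le C$. Inequality \eqref{gns} for the translates of $z$ says that
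$$
\int e^{\omega(\zeta+s)-\omega(\zeta)}d\rho\le e^D\qquad\text{for all }s .
$$
By Jensen's inequality and \eqref{taylor}--\eqref{moment}, $2s\int Yd\rho\le D+Cqs^2$ for $|s|\le1$. Hence $|\int Yd\rho|\le C\sqrt{qD}$, and likewise $\int Yd\mu=0$. Since $Y$ is bounded in $L^2(\rho)$ and in $L^2(\mu_{0,\tau})$, the Schwarz inequality gives
$$
\Big|\int Y\,d\mu_{0,\tau}\Big|\le C\big(\sqrt{qD}+\eta\big).
$$
On the other hand, $\dot Y\le-1+Cke^{-B}$ by \eqref{bessel}. For $|\sigma|\le|\tau|$ we have $\mu_{0,\sigma}(B<k/2)\le C/k^2$ by \eqref{moment}. Thus, if $\beta_1$ is small enough,
$$
\frac d{d\sigma}\int Y\,d\mu_{0,\sigma}=\int\dot Y\,d\mu_{0,\sigma}\le-1+\frac Ck\le-\frac12 .
$$
It follows that $\tau^2\le C(qD+\eta^2)$, and so $\gamma\tau^2\le C(D+\beta\eta^2)$. This proves Lemma \ref{scale}, and with it Theorems \ref{main} and \ref{order}. \qed

\end{document}
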